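\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\newtheorem{corollaryi}[theoremi]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cstar}{$\mathrm{C}^\ast$}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\Kalg}{\overline{K}{}_1^{\mathrm{alg}}}
\newcommand{\tot}{\underline{K}T_u}
\DeclareMathOperator{\qr}{qr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Aff}{Aff}
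\DeclareMathOperator{\Inv}{Inv}
\renewcommand{\phi}{\varphi}

\title{Sharp games on AF-algebras and classifiable $\mathrm{C}^\ast$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be an infinite countable ordinal. We prove that two unital AF-algebras, or two unital classifiable \cstar-algebras, agree on all $\mathcal L_{\omega_1\omega}$-sentences of quantifier rank at most $\alpha$ if and only if their invariants do, provided that on the invariants a finite block of like quantifiers is counted once. In particular $KT_u(A)\equiv_{\omega\cdot\alpha}KT_u(B)$ implies $A\equiv_\alpha B$ for classifiable algebras. For unital AF-algebras and every $\alpha\geq1$ we show that $K_0(A)\equiv_{\omega\cdot\alpha}K_0(B)$ implies $A\equiv_{1+\alpha}B$. In both results $\omega\cdot\alpha$ is the least ordinal that works. Finally, we exhibit unital AF-algebras which are not elementarily equivalent although their ordered $K_0$-groups are.
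\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how much of the infinitary theory of a \cstar-algebra is recorded by the invariant that classifies it.

We consider two classes. Unital separable AF-algebras are classified by their ordered $K_0$-groups with order unit \cite{Ell76}. Unital, simple, separable, nuclear, $\mathcal Z$-stable \cstar-algebras satisfying the UCT, called \emph{classifiable} below, are classified by the invariant $KT_u$, made of $K$-theory and traces (see \cite{CGSTW} for this theorem and its history).

Write $M\equiv_\alpha N$ if $M$ and $N$ agree on the $\mathcal L_{\omega_1\omega}$-sentences of quantifier rank at most $\alpha$. De Bondt, Vaccaro, Veli\v{c}kovi\'c and Vignati \cite[Corollary 3.2]{DVVV} proved that unital AF-algebras satisfy
\begin{equation}\label{eq:source}
K_0(A)\equiv_{\omega\cdot\alpha}K_0(B)\ \Rightarrow\ A\equiv_\alpha B,
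\end{equation}
and they gave a partial converse whose hypothesis concerns the stabilizations of $A$ and $B$. Pi, Szachniewicz and Tartarotti \cite[Theorem A]{PST} then showed that there are functions $\theta,\theta'\colon\omega_1\to\omega_1$ such that classifiable algebras satisfy
\begin{equation}\label{eq:PST}
\begin{aligned}
KT_u(A)\equiv_{\theta(\alpha)}KT_u(B)\ &\Rightarrow\ A\equiv_\alpha B,\\
A\equiv_{\theta'(\alpha)}B\ &\Rightarrow\ KT_u(A)\equiv_\alpha KT_u(B).
\end{aligned}
\end{equation}
Their proof is by descriptive set theory and gives no bound on $\theta$ or $\theta'$.

We identify the relation on invariants that corresponds to $\equiv_\alpha$ on algebras. The \emph{block rank} of a formula is defined like its quantifier rank, except that a quantifier over a finite tuple counts once. We write $M\approx_\alpha N$ for agreement on sentences of block rank at most $\alpha$. This relation lies between $\equiv_{\omega\cdot\alpha}$ and $\equiv_\alpha$. The languages used for the invariants are specified in \S\ref{ss:inv}.

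\begin{theoremi}[Corollary \ref{cor:main}]\label{main:exact}
Let $A$ and $B$ be unital AF-algebras and $\Inv=K_0$, or let $A$ and $B$ be classifiable and $\Inv=KT_u$. For every $\alpha<\omega_1$,
\[
A\equiv_{1+\alpha}B\ \Rightarrow\ \Inv(A)\approx_\alpha\Inv(B)\ \Rightarrow\ A\equiv_\alpha B.
\]
In particular, if $\alpha$ is infinite, then $A\equiv_\alpha B$ if and only if $\Inv(A)\approx_\alpha\Inv(B)$.
\end{theoremi}

Thus one can take $\theta(\alpha)=\omega\cdot\alpha$ and $\theta'(\alpha)=1+\alpha$ in \eqref{eq:PST}. For AF-algebras the second implication is implicit in the proof of \eqref{eq:source}. For classifiable algebras we use the classification of embeddings from \cite{CGSTW}. Embeddings are not determined by $KT_u$, so we first make a functorial choice of lifts, and then use it to translate formulas about an algebra into formulas about its invariant. The first implication holds for all singly generated unital \cstar-algebras: one variable ranging over the algebra can carry an arbitrarily long tuple from the invariant.

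Next we ask whether the factor $\omega$ in \eqref{eq:source} is needed. It turns out that the conclusion of \eqref{eq:source} can be improved by one quantifier when $\alpha$ is finite, and that the resulting statement is optimal for every $\alpha\geq 1$.

\begin{theoremi}[Theorems \ref{thm:AF} and \ref{thm:sharp}]\label{main:sharp}
Let $1\leq\alpha<\omega_1$.
\begin{enumerate}
\item If $A$ and $B$ are unital AF-algebras and $K_0(A)\equiv_{\omega\cdot\alpha}K_0(B)$, then $A\equiv_{1+\alpha}B$.
\item For every $\gamma<\omega\cdot\alpha$ there are simple, unital, monotracial AF-algebras $A$ and $B$ with $K_0(A)\equiv_\gamma K_0(B)$ and $KT_u(A)\equiv_\gamma KT_u(B)$, but $A\not\equiv_{1+\alpha}B$. There are also unital UCT Kirchberg algebras with $KT_u(A)\equiv_\gamma KT_u(B)$ and $A\not\equiv_{1+\alpha}B$.
\end{enumerate}
\end{theoremi}

These examples are classifiable, so $\omega\cdot\alpha$ is the least possible value of $\theta(\alpha)$ in \eqref{eq:PST} for every infinite $\alpha$.

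In \cite[Question 1.1]{DVVV} it is asked when $\equiv_\alpha$ is captured by the Partial Isomorphism game $\PI_\alpha$ introduced there. Our proofs settle this for AF-algebras and infinite $\alpha$.

\begin{corollaryi}[Corollary \ref{cor:main}]\label{main:PI}
Let $A$ and $B$ be unital AF-algebras and $\omega\leq\alpha<\omega_1$. Then $A\equiv_\alpha B$ if and only if Player II has a winning strategy in $\PI_\alpha(A,B)$.
\end{corollaryi}

Finally, fragments of the first order theories of AF-algebras and of their dimension groups were compared by Scowcroft \cite{Sco}. We show that \eqref{eq:source} has no analogue for the full first order theories.

\begin{theoremi}[Theorem \ref{thm:FO}]\label{main:FO}
There are unital AF-algebras $A$ and $B$ such that $K_0(A)$ and $K_0(B)$ are elementarily equivalent as unital ordered groups, while $A$ and $B$ are not elementarily equivalent.
\end{theoremi}

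We leave two points open. For classifiable algebras and finite $n\geq2$, our results only place the least value of $\theta(n)$ between $\omega\cdot(n-1)$ and $\omega\cdot n$. Also, the algebras in Theorem \ref{main:FO} are not simple.

\begin{question}
Does $KT_u(A)\equiv_{\omega\cdot(n-1)}KT_u(B)$ imply $A\equiv_nB$ for classifiable algebras and $2\leq n<\omega$? Can the algebras in Theorem \ref{main:FO} be simple?
\end{question}

Section \ref{S:prelim} fixes the logical framework and proves a lemma on translating formulas. In \S\ref{S:forward} we pass from invariants to algebras, and in \S\ref{S:back} from algebras to invariants. The examples are built in \S\ref{S:examples}.

\section{Preliminaries}\label{S:prelim}

\subsection{Model Theory: Ranks and Games}
We use the syntax of \cite[\S2]{BDNT}. A formula $\phi$ respects a compact interval $I_\phi$ and a modulus $\Delta_\phi$, which has one argument for each free variable. Moduli are continuous, non-decreasing, subadditive, and vanish at $0$. A connective composes moduli, and a quantifier sets the argument of its variable to $0$. The infimum $\bigwedge_n\phi_n$ and the supremum $\bigvee_n\phi_n$ are formulas when the $\phi_n$ respect a common modulus and interval. Note that this imposes no uniformity on the bound variables of the $\phi_n$. Tuples carry the maximum metric, and $\Delta_\phi(t)$ abbreviates $\Delta_\phi(t,\dots,t)$.

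In a unital \cstar-algebra, variables range over the unit ball and the atomic formulas are the norms of $^*$-polynomials. Discrete sorts carry the $\{0,1\}$-valued metric. A discrete atomic formula has value $0$ when true and $1$ when false, and it respects the modulus $\max$.

The quantifier rank $\qr$ and the block rank $\br$ vanish on atomic formulas, and are computed as suprema at finitary and infinitary connectives. The rank $\qr$ increases by one at each quantifier, and $\br$ increases by one at each block $\inf_{\bar x}$ or $\sup_{\bar x}$. By induction $\br(\phi)\leq\qr(\phi)\leq\omega\cdot\br(\phi)$, so
\[
M\equiv_{\omega\cdot\alpha}N\ \Rightarrow\ M\approx_\alpha N\ \Rightarrow\ M\equiv_\alpha N.
\]
For countable discrete structures, $M\equiv_\alpha N$ holds exactly when Player II wins the Ehrenfeucht-Fra\"iss\'e game with clock $\alpha$ \cite[Theorem 7.47]{Vaa}. By the same proof, $\approx_\alpha$ corresponds to the game in which each move is a finite tuple from one of the structures. In particular, classical and continuous formulas define the same relations on such structures.

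In a round of the game $\PI_\alpha(A,B)$ from \cite{DVVV}, Player I lowers a clock that started at $\alpha$, and picks $\e>0$ and an element $c$ of $A$ or $B$. Player II answers with a pair in $A\times B$ whose relevant coordinate is within $\e$ of $c$. She wins if, when the clock reaches $0$, her pairs define an isomorphism between the unital \cstar-algebras they generate. If she has a winning strategy, then $A\equiv_\alpha B$ \cite[Proposition 2.5]{DVVV}.

\subsection{The Invariants}\label{ss:inv}
For a unital \cstar-algebra $A$, we view $K_0(A)$ as a discrete structure in the language $\{+,-,0,\leq,u\}$, with $u=[1_A]$.

The invariant $KT_u(A)$ is $(K_0(A),u,K_1(A),\Aff T(A),\rho)$, where $\rho\colon K_0(A)\to\Aff T(A)$ is the pairing, and $\Aff T(A)=0$ if $A$ has no tracial states. We view it as a structure with three sorts. Two are the discrete groups $K_0(A)$, with the constant $u$, and $K_1(A)$. The third is the unit ball of $\Aff T(A)$, with metric $\min\{1,\|v-v'\|\}$. Its terms $t$ are the rational linear combinations of $1$, of its variables, and of expressions $\rho(x)$ with $x$ a $K_0$-term. The atomic formulas are the group equations and the formulas $\min\{1,\|t\|\}$. Since the latter take values in $[0,1]$, we let them respect the modulus $\max$ in their discrete variables.

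\subsection{A Transfer of Formulas}
Let $M_0,M_1$ be separable $\mathcal L$-structures and let $N_0,N_1$ be $\mathcal L'$-structures. For tuples in $N_i$ put
\[
d^*(\bar a,\bar b)=\inf\{d(\sigma\bar a,\bar b):\sigma\in\operatorname{Aut}(N_i)\}.
\]
Every $\mathcal L'$-formula satisfies $|\phi(\bar a)-\phi(\bar b)|\leq\Delta_\phi(d^*(\bar a,\bar b))$.

\begin{definition}
A \emph{chart} $\kappa$ for a tuple $\bar v$ of $\mathcal L'$-variables consists of a quantifier-free $\mathcal L$-formula $\chi(\bar z)\geq0$, a modulus $\eta$, and maps $\pi\colon X^i\to N_i^{\bar v}$ defined on the sets $X^i=\{\bar a\in M_i^{\bar z}:\chi(\bar a)>0\}$, such that
\[
d^*(\pi\bar a,\pi\bar b)\leq\eta(d(\bar a,\bar b))\qquad(\bar a,\bar b\in X^i,\ i=0,1).
\]
We write $X=X^0\sqcup X^1$. A \emph{refinement} of $\kappa$ is a chart $\kappa'$ for a tuple $\bar v\bar w$, with data $\chi'(\bar z'),X',\pi'$, together with a tuple of terms $r(\bar z')$ such that, for all $\bar a'\in X'$, we have $r\bar a'\in X$ and the $\bar v$-part of $\pi'\bar a'$ is at $d^*$-distance $0$ from $\pi r\bar a'$.
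\end{definition}

Given a family $\mathcal C$ of charts, we consider the following conditions. They are required for all $\kappa\in\mathcal C$, $\bar a\in X^i$ and $\e>0$, with refinements taken in $\mathcal C$.
\begin{enumerate}[leftmargin=3em]
\item[(E)] For every finite tuple $\bar b$ in $N_i$ there are a refinement and $\bar a'\in X'^i$ with $d(\bar a,r\bar a')<\e$ and $d^*(\pi'\bar a',(\pi\bar a,\bar b))<\e$.
\item[(A$_0$)] For every atomic $\phi(\bar v)$, the function $\phi\circ\pi$ is constant on $X$.
\item[(A$_1$)] For every atomic $\phi(\bar v)$ there are a refinement and $\bar a'\in X'^i$ with $d(\bar a,r\bar a')<\e$, such that $\phi\circ\pi'<\phi(\pi\bar a)+\e$ on all of $X'$.
\end{enumerate}

\begin{lemma}\label{lem:transfer}
Let $c\in\{0,1\}$. Suppose that $\mathcal C$ satisfies {\rm(E)} and {\rm(A$_c$)}, and contains the chart with $\bar v$ and $\bar z$ empty and $\chi=1$. Then $M_0\approx_{c+\alpha}M_1$ implies $N_0\approx_\alpha N_1$. If every chart in $\mathcal C$ has at most one $\mathcal L$-variable, then $M_0\equiv_{c+\alpha}M_1$ suffices.
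\end{lemma}

\begin{proof}
By induction on $\phi(\bar v)$ we find, for every chart $\kappa\in\mathcal C$ for $\bar v$, a formula $\psi(\bar z)$ such that $\psi=\phi\circ\pi$ on $X$, $\br(\psi)\leq c+\br(\phi)$, and $\psi$ respects $I_\phi$ and the modulus $\Delta_\phi(\eta(\max\bar t))$. Applied to the empty chart, this gives the lemma.

Finitary and infinitary connectives are translated by themselves. The bound on the moduli is preserved, and it makes the infinitary connectives legitimate. Under (A$_0$), an atomic formula is translated by a constant. The case of $\sup$ reduces to that of $\inf$ by a change of sign. It remains to treat $\phi=\inf_{\bar w}\phi'$, and atomic $\phi$ under (A$_1$).

Fix a countable dense set $Y\subseteq X$. In both cases there are countably many refinements $(\kappa_n,r_n)$, with data $\chi_n(\bar z_n),X_n,\pi_n$, and formulas $\psi_n(\bar z_n)$ respecting $I_\phi=[p,q]$, such that
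\begin{enumerate}[label=(\roman*)]
\item $\psi_n(\bar a')\geq\phi(\pi r_n\bar a')$ for all $\bar a'\in X_n$;
\item for all $\bar a\in Y\cap X^i$ and $\e>0$ there are $n$ and $\bar a'\in X^i_n$ with $d(\bar a,r_n\bar a')<\e$ and $\psi_n(\bar a')<\phi(\pi\bar a)+\e$.
\end{enumerate}
Indeed, in the first case we apply (E) to tuples $\bar b$ which almost attain the infimum, and let $\psi_n$ be the translation of $\phi'$ in $\kappa_n$. In the second we apply (A$_1$), and let $\psi_n$ be the constant $\sup_{X_n}\phi\circ\pi_n$. Put
\[
\psi(\bar z)=\bigwedge_{n,m}\inf_{\bar z_n}\min\Big\{q,\ \psi_n(\bar z_n)+\Delta_\phi\big(\eta(d(\bar z,r_n\bar z_n))\big)+(q-p)\max\{0,1-m\chi_n(\bar z_n)\}\Big\}.
\]
The variables $\bar z$ occur only in the middle summand, so $\psi$ is a formula with the required modulus and rank. Let $\bar a\in X$. For $\bar z_n\notin X_n$ the minimum equals $q$. For $\bar z_n\in X_n$ it is at least $\phi(\pi\bar a)$, by (i) and the continuity of the chart. Hence $\psi\geq\phi\circ\pi$ on $X$. By (ii), with $m$ large, equality holds on $Y$, and so on $X$ by continuity.

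If all charts have at most one variable, then so do all the blocks in $\psi$, and $\qr(\psi)\leq c+\br(\phi)$.
\end{proof}

\section{From Invariants to \cstar-Algebras}\label{S:forward}

\subsection{AF-algebras}
In the last round of $\PI_\alpha(A,B)$, Player II only has to solve a system of equations in positive elements of $K_0$. The next lemma shows that solvability is detected at a quantifier rank which does not depend on the number of unknowns. This is where we gain one round over \eqref{eq:source}.

\begin{lemma}\label{lem:last}
Let $G$ and $H$ be countable dimension groups, $\bar g\in G^k$ and $\bar g'\in H^k$. Suppose that $\bar g=\sum_{j=1}^J\bar m_jh_j$ with $\bar m_j\in\N^k$ and $h_j\in G_+$.
\begin{enumerate}
\item If $(G,\bar g)\equiv_{k+3}(H,\bar g')$, then $\bar g'=\sum_j\bar m_jh_j'$ for some $h'_j\in H_+$.
\item If $(G,\bar g)\equiv_{k+9}(H,\bar g')$ and all $h_j$ are non-zero, then all $h'_j$ can be chosen non-zero.
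\end{enumerate}
\end{lemma}

\begin{proof}
Fix Bratteli diagrams for $G$ and $H$ in which every vertex emits an edge, and let $e_v>0$ be the group element given by a vertex $v$. After choosing a representative, a group element $x$ has a coordinate $x(v)\in\Z$ at each vertex of each late enough level, and $x(v)$ is the sum of the coordinates at the sources of the edges ending in $v$. An inequality $x\leq y$ holds if and only if it holds at all vertices of all late enough levels. We discard initial levels whenever convenient. We write $|\bar x|\leq w$ if $-w\leq x_i\leq w$ for all $i$. For a subgroup $\Lambda\subseteq\Z^k$, we let $\Lambda G\subseteq G^k$ be the set of finite sums $\sum\bar\lambda_ly_l$ with $\bar\lambda_l\in\Lambda$ and $y_l\in G$. Quantifying over $\Lambda G$ costs at most $k$ quantifiers.

(1) Let $\Sigma$ be the monoid and $P$ the real cone generated by the $\bar m_j$. Call $\bar g'(v)$ the \emph{value} of a vertex $v$ in the diagram of $H$, and call $v$ \emph{bad} if its value is not in $\Sigma$. It suffices to find a level without bad vertices.

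The cone $P$ is cut out by finitely many integer inequalities. They hold for $\bar g$, hence for $\bar g'$, so we may assume that all values lie in $P$. For a face $F$ of $P$, let $\Lambda_F$ be the group generated by $\Sigma\cap F$, and choose an integer functional $\ell\geq0$ on $P$ with $P\cap\ker\ell=F$. If $\bar m_j\notin F$ then $h_j\leq\ell(\bar g)$. So $|\bar g-\bar y|\leq n\ell(\bar g)$ for some $n\in\N$ and $\bar y\in\Lambda_FG$. This statement passes to $(H,\bar g')$. We may therefore assume, for every face $F$, that all values lying in $F$ lie in $\Lambda_F$.

Suppose that every level has a bad vertex. Let $F$ be a minimal face such that every level has a bad vertex with value in $F$. If a bad vertex has its value in some face, then all its predecessors have values in that face, and one of them is bad. So we may assume that no bad vertex has its value in a proper face of $F$. By K\"onig's lemma there is an infinite path $v_0,v_1,\dots$ of bad vertices with values in $F$, necessarily in its relative interior $F^\circ$.

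Each point of $F\cap\Lambda_F$ is the sum of an element of $\Sigma\cap F$ and one of finitely many points of $\Lambda_F$. Hence $\bar c+(F\cap\Lambda_F)\subseteq\Sigma$ for some $\bar c\in\Sigma\cap F$. A sum of sufficiently many lattice points of $F^\circ$ lies in $\bar c+F$. It follows that, among the edges which end on the path but do not belong to it, only finitely many have a source with value in $F^\circ$. Discarding levels, we assume that there are none, and that $v_0$ is on the first level.

Put $e=e_{v_0}$. Then $e(v_t)=1$ for all $t$, since a second path from $v_0$ to $v_t$ would contain such an edge. For any other vertex $v$ of the first level, $e_v(v_t)$ is non-decreasing in $t$. If it is ever non-zero, then $\bar g'(v)$ lies in a proper face of $F$, and so in $\Sigma$. Let $W$ be the set of vertices $v$ of the first level for which $e_v(v_t)$ is unbounded. Let $\Lambda$ be the group generated by their values, and let $\bar y=\sum_{v\in W}\bar g'(v)e_v\in\Lambda H$. Choose $t_0$ such that $e_v(v_t)$ is constant for $t\geq t_0$ whenever $v\notin W$. For some $\bar q\in\Z^k$ we then have
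\[
\bar g'(v_t)=\bar q+\sum_{v\in W}e_v(v_t)\bar g'(v)\qquad(t\geq t_0).
\]
The coefficients in this sum tend to infinity and every $v_t$ is bad, so $(\bar q+\Lambda)\cap\Sigma=\emptyset$.

The tuple $\bar s=\bar g'-\bar qe-\bar y$ is a combination of the $e_v$ with $v\notin W$, and it vanishes at $v_{t_0}$. It also vanishes at every other vertex of level $t_0$ from which the path can be reached, because all these $e_v$ vanish there by the choice of $t_0$. So $w=\sum_{v'}\|\bar s(v')\|_\infty e_{v'}$, summed over level $t_0$, satisfies $|\bar s|\leq w$ and $w(v_t)=0$ for all $t\geq t_0$. As $e(v_t)=1$, no $h\in H$ satisfies $2h\leq e\leq3h+w$. Thus $\bar g'$ satisfies in $H$ the formula
\[
\exists e\geq0\ \exists w\ \exists\bar y\in\Lambda H\ \big(|\bar x-\bar qe-\bar y|\leq w\ \wedge\ \neg\exists h\,(2h\leq e\leq3h+w)\big),
\]
of rank at most $k+3$. Hence $\bar g$ satisfies it in $G$, with some witnesses $e,w,\bar y$. On a late level of the diagram of $G$ we have $\bar g(v)\in\Sigma$, and therefore $(e(v),w(v))\neq(1,0)$, for all $v$. But then $h(v)=\lfloor e(v)/2\rfloor$ defines an element with $2h\leq e\leq3h+w$, a contradiction.

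(2) We assume that all $h_j$ have non-negative coordinates on all levels. Choose vertices $v_1,\dots,v_n$ on a common level such that each $h_j$ is positive at one of them, with $n$ minimal over all levels. By minimality no two of them have a common descendant. Put
\[
S_i=\{j:h_j(v_i)>0\},\qquad \tilde h_j=h_j-\sum_{i:\,j\in S_i}e_{v_i}\geq0,\qquad x_s=\sum_ii^se_{v_i}\quad(s=0,1,2).
\]
Choose $\bar x'$ with $(G,\bar g,\bar x)\equiv_{k+6}(H,\bar g',\bar x')$. We have
\[
(\bar g,\bar x)=\sum_j(\bar m_j,0,0,0)\tilde h_j+\sum_i\Big(\sum_{j\in S_i}\bar m_j,\,1,\,i,\,i^2\Big)e_{v_i}.
\]
By (1), $(\bar g',\bar x')$ has a decomposition of the same form, with elements $\tilde h'_j,e'_i\in H_+$. If $e'_i=0$, then
\[
x_2'-2ix_1'+i^2x_0'=\sum_l(l-i)^2e'_l\geq x_0'.
\]
The corresponding inequality for $\bar x$ fails at every descendant of $v_i$. Hence all $e_i'$ are non-zero, and $h'_j=\tilde h'_j+\sum_{i:\,j\in S_i}e'_i$ are as required.
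\end{proof}

The strategy below is that of \cite[Theorem 3.1]{DVVV}, apart from its last round.

\begin{theorem}\label{thm:AF}
Let $A$ and $B$ be unital AF-algebras and $\alpha<\omega_1$.
\begin{enumerate}
\item If $K_0(A)\approx_\alpha K_0(B)$, then Player II has a winning strategy in $\PI_\alpha(A,B)$, so $A\equiv_\alpha B$.
\item If $\alpha\geq1$ and $K_0(A)\equiv_{\omega\cdot\alpha}K_0(B)$, then Player II has a winning strategy in $\PI_{1+\alpha}(A,B)$, so $A\equiv_{1+\alpha}B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Player II keeps an isomorphism $\Psi\colon C\to D$ between finite-dimensional unital subalgebras of $A$ and $B$ which matches her answers, starting with the scalars. Let $\bar g\in K_0(A)^k$ list the classes of minimal projections of $C$, one for each summand, and let $\bar g'$ list the classes of their images.

Suppose that Player I plays $c\in A$ and $\e$; the other case is symmetric. Player II picks a finite-dimensional $C'\supseteq C$ and $a\in C'$ with $\|a-c\|<\e$. The classes $h_j>0$ of minimal projections of the summands of $C'$ satisfy $\bar g=\sum_j\bar m_jh_j$, where the $\bar m_j$ are the multiplicities of $C\subseteq C'$. If $h_j'>0$ in $K_0(B)$ satisfy $\bar g'=\sum_j\bar m_jh'_j$, then by \cite[Lemma 7.3.2]{RLL} the map $\Psi$ extends to a unital embedding $\Psi'\colon C'\to B$ inducing $h_j\mapsto h_j'$. She then answers $(a,\Psi'(a))$. It remains to say how she finds $\bar h'$.

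In (1) she maintains $(K_0(A),\bar g)\approx_\beta(K_0(B),\bar g')$ when the clock shows $\beta$. One move of the game with tuples provides $\bar h'$.

In (2), when the clock shows $1+\beta$, she maintains $(K_0(A),\bar g)\equiv_{\omega\cdot\beta}(K_0(B),\bar g')$ if $\beta\geq1$, and $(K_0(A),\bar g)\equiv_{k+9}(K_0(B),\bar g')$ if $\beta=0$. If the clock drops to $1+\beta'$, she chooses the $h'_j$ one at a time. This is possible because $\omega\cdot\beta'+n<\omega\cdot\beta$ for all finite $n$. If it drops to $0$, she applies Lemma \ref{lem:last}(2).
\end{proof}

\subsection{Classifiable Algebras}
An \emph{invariant} is a tuple $E=(G_0,u,G_1,V,\rho)$, where $G_0$ and $G_1$ are countable abelian groups, $u\in G_0$, $V=\Aff T$ for a possibly empty metrizable Choquet simplex $T$, and $\rho\colon G_0\to V$ is a homomorphism with $\rho(u)=1$. A morphism consists of two group homomorphisms and a positive unital linear map, compatible with $u$ and $\rho$.

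The \emph{total invariant} $\tot(A)$ of \cite{CGSTW} adds to $KT_u(A)$ the groups $K_i(A;\Z/n)$ and $\Kalg(A)$, together with natural structure homomorphisms. These are the Bockstein operations, maps $K_0(A;\Z/n)\to\Kalg(A)$, and the two maps into and out of $\Kalg(A)$ below. The sequences
\begin{equation}\label{eq:exact}
K_i(A)\to K_i(A;\Z/n)\to K_{1-i}(A),\qquad \Aff T(A)\to\Kalg(A)\xrightarrow{\ a\ }K_1(A)
\end{equation}
are exact in the middle, and $a$ is onto. A morphism of total invariants is a morphism of $KT_u$ together with homomorphisms of the additional groups, commuting with all structure maps. We use three results, where $A$ and $B$ are classifiable.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Every invariant is isomorphic to $KT_u$ of a classifiable algebra (\cite{Ell96} and \cite[\S4.3]{Ror}; see \cite[\S2]{CGSTW}).
\item\label{C2} Every morphism $\tot(A)\to\tot(B)$ is induced by a unital embedding, which is unique up to approximate unitary equivalence \cite[Theorem B]{CGSTW}.
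\item\label{C3} Every morphism $KT_u(A)\to KT_u(B)$ extends to a morphism $\tot(A)\to\tot(B)$ \cite[Theorem 3.9]{CGSTW}.
\end{enumerate}
The extension in \ref{C3} is not unique. We make it canonical by fixing a splitting of each total invariant.

\begin{definition}
A \emph{grading} of a classifiable algebra $A$ is an endomorphism $\sigma$ of $\tot(A)$ which is the identity on $K_0(A)$ and $\Aff T(A)$, and zero on $K_1(A)$. A morphism of total invariants, or a unital $^*$-homomorphism inducing it, is \emph{graded} if it intertwines the given gradings.
\end{definition}

Gradings exist by \ref{C3}.

\begin{lemma}\label{lem:graded}
\begin{enumerate}
\item Let $A$ and $B$ be graded classifiable algebras. Every morphism $f\colon KT_u(A)\to KT_u(B)$ is induced by a graded unital embedding $\Gamma(f)$, unique up to approximate unitary equivalence. If $f$ is an isomorphism, then $\Gamma(f)$ can be chosen to be an isomorphism.
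\item The limit of a sequence of graded classifiable algebras and graded unital embeddings is classifiable, and has a grading for which the canonical maps are graded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the middle group of a sequence in \eqref{eq:exact}, and let $L_0\subseteq L$ be the image of the first group. A grading $\sigma$ is the identity on one of the outer groups and zero on the other. So one of $\sigma$ and $1-\sigma$, call it $\tau$, fixes $L_0$ pointwise and maps $L$ into $L_0$. In particular $\sigma$ is idempotent.

(1) If $F$ is any extension of $f$, then $\sigma_BF\sigma_A+(1-\sigma_B)F(1-\sigma_A)$, computed on each group, is a graded extension of $f$. The difference $\Theta$ of two graded extensions kills $L_0(A)$ and maps $L(A)$ into $L_0(B)$, so $\Theta=\tau_B\Theta=\Theta\tau_A=0$. Now apply \ref{C2}. If $f$ is invertible, then $\Gamma(f)$ and $\Gamma(f^{-1})$ are mutually inverse up to approximate unitary equivalence, and Elliott's intertwining \cite[Corollary 2.3.4]{Ror} applies.

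(2) Simplicity, nuclearity, $\mathcal Z$-stability and the UCT pass to the limit $A=\varinjlim A_m$. Both $KT_u$ and $K_i(\,\cdot\,;\Z/n)$ are continuous, which defines $\sigma$ everywhere except on $\Kalg(A)$. On $\Kalg(A_m)$ we have $1-\sigma=s_ma$ for a section $s_m$ of $a$. These sections are compatible, so they induce a section $s\colon K_1(A)\to\Kalg(A)$. Put $\sigma=1-sa$. The canonical maps intertwine the maps $\sigma$. By construction $\sigma$ commutes with the two maps in the second sequence of \eqref{eq:exact}. It commutes with the remaining structure maps because every element of their domains comes from a finite stage.
\end{proof}

For each invariant $E$ we fix a graded classifiable algebra $C_E$ with $KT_u(C_E)=E$. We call $E$ \emph{finite} if $G_0$ and $G_1$ are finitely generated, $V=\R^k$ with standard basis $e_1,\dots,e_k$, and $\rho(G_0)\subseteq\Q^k$. When mapping a finite $E$ to $KT_u(A)$, we always take $k=0$ if $A$ has no traces and $k\geq1$ otherwise. Such a morphism $f$ is \emph{strict} if each $f(e_j)$ is a strictly positive function.

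\begin{lemma}\label{lem:approx}
Let $A$ be classifiable, $E$ finite, and $f\colon E\to KT_u(A)$ strict. Then $KT_u(A)$ is the limit of a sequence $E=E_0\to E_1\to\cdots$ of finite invariants, whose connecting maps are given on $V$ by rational matrices, and whose canonical maps $f_n\colon E_n\to KT_u(A)$ are strict, with $f_0=f$.
\end{lemma}

\begin{proof}
For $n\geq1$, take as the groups of $E_n$ finitely generated subgroups of $K_0(A)$ and $K_1(A)$ which contain the images of $f$, increase with $n$, and exhaust these groups. If $A$ has no traces, we are done.

Otherwise let $W\subseteq\Aff T(A)$ be a countable dense rational subspace containing $\rho(K_0(A))$ and all $f(e_j)$. With the strict order, $W$ is a dimension group \cite[Chapter 14]{Goo}. By \cite{EHS}, after tensoring with $\Q$ and rescaling, $W$ is the limit of spaces $\Q^{k_n}$ under positive unital maps, with no basis vector going to $0$. The corresponding limit of the spaces $\R^{k_n}$ is the completion $\Aff T(A)$ of $W$. The positive unital map $f\colon\Q^k\to W$ lifts to some stage, and so does the restriction of $\rho$ to any finitely generated subgroup. Two lifts of the same map agree at a later stage. Passing to a subsequence of the $\Q^{k_n}$, we obtain compatible pairings.
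\end{proof}

We also need $\Gamma(f)$ to depend uniformly continuously on $f$. A related statement at a fixed embedding appears in \cite{Jac}.

\begin{lemma}\label{lem:cont}
Let $A$ be graded and classifiable, $E$ finite, and $\bar c$ a tuple in $C_E$. Let $f_n,g_n\colon E\to KT_u(A)$ be morphisms which agree on $G_0$ and $G_1$, with $\|f_n(e_j)-g_n(e_j)\|\to0$ for each $j$. Then $d^*(\Gamma(f_n)\bar c,\Gamma(g_n)\bar c)\to0$.
\end{lemma}

\begin{proof}
We may assume that $A$ has traces, as otherwise $f_n=g_n$. The space $\ell^\infty(\N,\Aff T(A))$ has the Riesz interpolation property, since $T(A)$ is a Choquet simplex. Closing off, we find a countable shift-invariant rational subspace with interpolation which contains $1$ and the sequences $(f_n(e_j))_n$ and $(g_n(e_j))_n$. Its closure $W$ is $\Aff$ of its state space, which is a metrizable Choquet simplex \cite[Chapters 10 and 11]{Goo}.

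Let $E^m=(G_0,u,G_1,W,\rho_m)$, where $\rho_m(x)=(f_{m+n}(\rho x))_n=(g_{m+n}(\rho x))_n$. Let $\hat f_m,\hat g_m\colon E\to E^m$ be the identity on the groups, and send $v\in V$ to $(f_{m+n}(v))_n$ and $(g_{m+n}(v))_n$ respectively. The shift gives morphisms $S_m\colon E^m\to E^{m+1}$ with $S_m\hat f_m=\hat f_{m+1}$ and $S_m\hat g_m=\hat g_{m+1}$. Let $p_m\colon E^m\to KT_u(A)$ be $f_m$ on the groups and the first coordinate on $W$. Then $p_m\hat f_m=f_m$ and $p_m\hat g_m=g_m$.

Let $D=\varinjlim(C_{E^m},\Gamma(S_m))$. Since $\|\hat f_m(e_j)-\hat g_m(e_j)\|\to0$, the maps $C_E\to D$ given by $\Gamma(\hat f_0)$ and $\Gamma(\hat g_0)$ agree on $KT_u$. By Lemma \ref{lem:graded} they are approximately unitarily equivalent. So, given $\e>0$, for all large $m$ some unitary of $C_{E^m}$ conjugates $\Gamma(\hat f_m)\bar c$ to within $\e$ of $\Gamma(\hat g_m)\bar c$. Now apply $\Gamma(p_m)$.
\end{proof}

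\begin{theorem}\label{thm:class}
Let $A_0$ and $A_1$ be classifiable and $\alpha<\omega_1$. If $KT_u(A_0)\approx_\alpha KT_u(A_1)$, then $A_0\approx_\alpha A_1$.
\end{theorem}

\begin{proof}
The sentence $\min\{1,\|1\|\}$ shows that either both algebras have traces or neither does. We fix gradings, and apply Lemma \ref{lem:transfer} with $M_i=KT_u(A_i)$, $N_i=A_i$ and $c=0$.

Let $E$ be finite. Fix finitely many elements which together with $u$ generate $G_0$, finitely many generators of $G_1$, and some of the $e_j$ forming a basis of a complement of $\Q\rho(G_0)$ in $\Q^k$. A morphism $f\colon E\to KT_u(A_i)$ is determined by the tuple $\bar z_f$ of the images of these elements, and each $f(e_j)$, for $j\leq k$, is the value at $\bar z_f$ of a fixed term $t_j$. A tuple has the form $\bar z_f$ with $f$ strict if and only if
\begin{enumerate}[label=(\roman*)]
\item it satisfies the finitely many defining relations of $G_0$ and $G_1$;
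\item $\rho(x)=0$ for the terms $x$ representing finitely many generators of $\ker\rho\subseteq G_0$;
\item $\|1-t_j\|<1$ for all $j\leq k$.
\end{enumerate}
Indeed, (i) and (ii) produce compatible group homomorphisms and a unital linear map with $e_j\mapsto t_j$. As $\sum_jt_j=1$, condition (iii) says that all $t_j$ are strictly positive. The formula $\bigvee_n\min\{1,\|n\rho(x)\|\}$ is $0$ if $\rho(x)=0$ and $1$ otherwise. So (i)--(iii) can be written as $\chi>0$ with $\chi$ quantifier-free.

For a tuple $\bar c$ of contractions in $C_E$ put $\pi(\bar z_f)=\Gamma(f)\bar c$. By Lemma \ref{lem:cont} this is uniformly continuous for $d^*$, so it defines a chart $(E,\bar c)$. Let $\mathcal C$ be the family of all these charts. The empty chart arises from $G_0=\Z u$, $G_1=0$ and $k\leq1$. Condition (A$_0$) holds because each $\Gamma(f)$ is a unital embedding.

To check (E), let $f\colon E\to KT_u(A_i)$ be strict, let $\bar b$ be a tuple of contractions in $A_i$, and let $\e>0$. Take $E_n$ and $f_n$ from Lemma \ref{lem:approx}, and lift the connecting maps by $\Gamma$. By Lemma \ref{lem:graded}, $\varinjlim C_{E_n}$ is isomorphic to $A_i$, in such a way that the resulting embeddings $\Phi_n\colon C_{E_n}\to A_i$ are graded and induce $f_n$. Choose a unitary $w$ with $d(w\Phi_0(\bar c)w^*,\Gamma(f)\bar c)<\e$. Then choose $n$ and contractions $\bar c'$ in $C_{E_n}$ with $d(w\Phi_n(\bar c')w^*,\bar b)<\e$.

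Let $\iota\colon C_E\to C_{E_n}$ be the connecting map and $\lambda=KT_u(\iota)$. Since $f_n\lambda=f$ is strict, no $\lambda(e_j)$ is zero. Hence $f'\lambda$ is strict whenever $f'$ is a strict morphism from $E_n$ to either invariant. Moreover $\bar z_{f'\lambda}=r(\bar z_{f'})$ for a fixed tuple of terms $r$, and $\Gamma(f')\iota$ is approximately unitarily equivalent to $\Gamma(f'\lambda)$. So the chart $(E_n,(\iota\bar c,\bar c'))$ refines $(E,\bar c)$, and the point $\bar z_{f_n}$ witnesses (E).
\end{proof}

\section{From \cstar-Algebras to Invariants}\label{S:back}

The next theorem uses no classification. Its last sentence will be needed in \S\ref{S:examples}.

\begin{theorem}\label{thm:back}
Let $A_0$ and $A_1$ be singly generated unital \cstar-algebras with $A_0\equiv_{1+\alpha}A_1$. Then $K_0(A_0)\approx_\alpha K_0(A_1)$ and $KT_u(A_0)\approx_\alpha KT_u(A_1)$. This remains true if the formulas ``$n$ divides $x$'', for $n\geq1$ and $x$ a $K_0$-term, are counted as atomic.
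\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:transfer} with $M_i=A_i$, with $N_i$ either of the two invariants, and with $c=1$. Apart from the empty chart, our charts have one variable $z$ and are described by $^*$-polynomials in $z$. We assign two self-adjoint matrices $P,Q$ of polynomials to each $K_0$-variable, a square matrix $U$ of polynomials to each $K_1$-variable, and a self-adjoint polynomial $H$ to each tracial variable. The formula $\chi$ is any finitary quantifier-free formula whose positivity guarantees
\[
\|P^2-P\|,\ \|Q^2-Q\|<\tfrac18,\qquad \|U^*U-1\|,\ \|UU^*-1\|<\tfrac12,\qquad\|H\|<1.
\]
Here the norm of a matrix can be bounded by the sum of the norms of its entries. The corresponding coordinates of $\pi(z)$ are
\[
[1_{(1/2,\infty)}(P(z))]-[1_{(1/2,\infty)}(Q(z))],\qquad[U(z)],\qquad\widehat{H(z)}\colon\tau\mapsto\tau(H(z)).
\]
Polynomials are Lipschitz on the unit ball, and the two $K$-classes do not change under perturbations below a fixed size. So $\pi$ is uniformly continuous.

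We check (E). Let $y$ be a contraction generating $A_i$, and let $a\in X^i$. Choose a polynomial $R$ such that $R(y)$ is close to $a$, $\|R(y)\|<1$ and $\chi(R(y))>0$. Each $K$-class in $\bar b$ is represented as above by matrices of polynomials in $y$, for which the entrywise estimates hold. Each tracial entry of $\bar b$ is approximated by $\hat h$ for a self-adjoint $h$ with $\|h\|<1$ (see \cite{CP}), and $h$ can be taken to be a polynomial in $y$. The new chart consists of these polynomials and of the old ones composed with $R$. Its domain is given by $\|R(z')\|<1$, $\chi(R(z'))>0$, and the estimates for the new polynomials. With $r=R$, the point $y$ witnesses (E). For the empty chart, $R$ is omitted.

We check (A$_1$). Let $\phi$ be atomic. By the previous paragraph there is a refinement $\kappa'$ with $y\in X'^i$, $d(a,ry)<\e$ and $\phi(\pi'y)<\phi(\pi a)+\e$. Enumerate the $^*$-polynomials with coefficients in $\Q(\sqrt{-1})$ as $(Q_j)$. Shrink the domain of $\kappa'$ by requiring that $\|Q_j(z')\|$ be within $1/n$ of $\|Q_j(y)\|$ for $j\leq n$. We claim that for some $n$ the resulting chart satisfies (A$_1$).

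If not, we find $B\in\{A_0,A_1\}$ and contractions $y_n\in B$ in the domain of $\kappa'$, such that $\phi(\pi'y_n)\geq\phi(\pi a)+\e$ and $y\mapsto(y_n)$ defines a unital $^*$-homomorphism $\Phi\colon A_i\to\ell^\infty(B)/c_0(B)$. It suffices to show that $\limsup_n\phi(\pi'y_n)\leq\phi(\pi'y)$.

Suppose that $\phi$ is an equation, an inequality in $K_0$, or a divisibility statement. We may assume that it is true of $\pi'y$. This is witnessed by finitely many projections and partial isometries in matrix algebras over $A_i$, or by a finite product of exponentials. The images of these witnesses under $\Phi$ lift to witnesses over $B$ for all large $n$. So $\phi$ is eventually true of $\pi'y_n$.

Suppose that $\phi=\min\{1,\|t\|\}$. Then $t(\pi'y)=\hat h$, where $h$ is the linear combination, prescribed by $t$, of $1$, of the elements $H(y)$, and of the diagonal entries of the spectral projections above. If $(h_n)$ is a self-adjoint lift of $\Phi(h)$, then $\|t(\pi'y_n)-\hat h_n\|\to0$. An ultralimit of tracial states of $B$, composed with $\Phi$, is a tracial state of $A_i$. Hence $\limsup_n\|\hat h_n\|\leq\|\hat h\|$, as required.
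\end{proof}

\begin{corollary}\label{cor:main}
Theorem \ref{main:exact} and Corollary \ref{main:PI} hold.
\end{corollary}

\begin{proof}
Separable AF-algebras are singly generated \cite{Thi}, and so are unital separable $\mathcal Z$-stable \cstar-algebras \cite{TW}. Thus Theorem \ref{thm:back} gives the first implication of Theorem \ref{main:exact}. The second is given by Theorems \ref{thm:AF}(1) and \ref{thm:class}. If $\alpha$ is infinite, then $1+\alpha=\alpha$. So for AF-algebras $A\equiv_\alpha B$ implies $K_0(A)\approx_\alpha K_0(B)$, and Theorem \ref{thm:AF}(1) gives a winning strategy in $\PI_\alpha(A,B)$. The converse is \cite[Proposition 2.5]{DVVV}.
\end{proof}

\section{AF-algebras Attaining the Bounds}\label{S:examples}

\subsection{The Factor $\omega$}
By Theorem \ref{thm:back}, we need abelian groups in which tuples are much more useful to Player I than single elements. A \emph{pp formula} is a formula built from linear equations by countable conjunctions and existential quantifiers. Such formulas define subgroups, are preserved by homomorphisms, and are evaluated coordinatewise in direct sums.

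Fix distinct primes $p_\mu$, indexed by the finite binary strings $\mu$. For $\delta<\omega_1$ define pp formulas by
\begin{align*}
\phi_0^\mu(x)&:=\textstyle\bigwedge_n(p_\mu^n\text{ divides }x),\\
\phi^\mu_{\delta+1}(x)&:=\phi_0^\mu(x)\wedge\exists y\,\exists z\,\big(x=y+z\wedge\phi_\delta^{\mu0}(y)\wedge\phi_\delta^{\mu1}(z)\big),
\end{align*}
taking conjunctions at limit ordinals. Finitely many successor steps can be merged into one block. So, if divisibility is counted as atomic, then $\phi^\mu_{\omega\cdot\beta}$ and $\phi^\mu_{\omega\cdot\beta+n}$ are equivalent to formulas of block rank at most $\beta$ and $\beta+1$ respectively, by induction on $\beta$. Everywhere else in this subsection, ranks refer to the language of groups.

Let $e_\mu$ be the characteristic function of the cylinder $[\mu]\subseteq2^\N$, and let
\[
D=\sum_\mu\Z[1/p_\mu]\,e_\mu\subseteq C(2^\N,\Q).
\]
Since $e_\mu=e_{\mu0}+e_{\mu1}$, we have $D\models\phi^\mu_\delta(e_\mu)$ for all $\mu$ and $\delta$. We now unravel $D$ along the tree of moves of Player I. For relational structures this is a familiar construction (see \cite{AS}).

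\begin{lemma}\label{lem:unravel}
For every $\gamma<\omega_1$ there are a countable torsion-free abelian group $N$ and $b\in N$ such that $b$ satisfies every pp formula of quantifier rank at most $\gamma$ that $e_\emptyset$ satisfies in $D$, but $N\not\models\phi^\emptyset_{\gamma+1}(b)$.
\end{lemma}

\begin{proof}
Let $T$ be the tree of sequences $s=((\gamma_1,x_1),\dots,(\gamma_k,x_k))$ with $\gamma>\gamma_1>\dots>\gamma_k$ and $x_i\in D$. Put $c(s)=\gamma_k$ and $c(\emptyset)=\gamma$. Let $U_s$ be the rational span of $e_\emptyset,x_1,\dots,x_k$, and let $D_s=D\cap U_s$. We write $s^-$ for the predecessor of $s$, with the convention $U_{\emptyset^-}=D_{\emptyset^-}=0$. Let $N$ be the colimit of the groups $D_s$ along the inclusions $D_{s^-}\subseteq D_s$. Let $\iota_s\colon D_s\to N$ be the canonical maps and $b=\iota_\emptyset(e_\emptyset)$. The group $N$ is an iterated extension of the torsion-free groups $D_s/D_{s^-}$, so it is torsion-free.

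If $\psi$ is pp, $\qr(\psi)\leq c(s)$ and $D\models\psi(e_\emptyset,x_1,\dots,x_k)$, then $N\models\psi(b,\iota_sx_1,\dots,\iota_sx_k)$. This follows by induction on $\psi$: at a formula $\exists x\,\psi'$, extend $s$ by the pair consisting of $\qr(\psi')$ and a witness. This proves the first assertion.

Say that $\mu$ is \emph{born at} $s$ if $e_\mu\in U_s\setminus U_{s^-}$. The nodes at which a given $\mu$ is born form an antichain. Localize at $p=p_\mu$. We have $D_{(p)}=\Q e_\mu\oplus L$ with $L$ a free $\Z_{(p)}$-module. If $\mu$ is born at $s$, then $(D_s)_{(p)}=(D_{s^-})_{(p)}\oplus\Q e_\mu$. Otherwise $(D_s/D_{s^-})_{(p)}$ is a quotient of a finite rank submodule of $L$. It is then finitely generated and torsion-free, so $(D_{s^-})_{(p)}$ has a free complement in $(D_s)_{(p)}$. The module $N_{(p)}$ is the direct sum of all these complements. Therefore each $x\in N$ satisfying $\phi_0^\mu$ can be written in $N\otimes\Q$ as
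\begin{equation}\label{eq:born}
x=\sum_{\mu\text{ born at }s}q_s\,\iota_s(e_\mu),\qquad q_s\in\Q.
\end{equation}

Choose a complement of $U_{s^-}$ in $U_s$ for each $s$, so that $N\otimes\Q$ is the direct sum of these complements. If $\mu$ is born at $s$, then $\iota_s(e_\mu)$ has non-zero $s$-component, and zero $t$-component unless $t\preceq s$. In particular the coefficients in \eqref{eq:born} are unique.

\begin{claim}
Suppose that $N\models\phi_\delta^\mu(x)$, and that $q_s\neq0$ in \eqref{eq:born} for some $s$ with $e_\nu\in U_s$ for all $\nu\preceq\mu$. Then $|s|\geq|\mu|$ and $\delta\leq c(s{\restriction}|\mu|)$.
\end{claim}

The $|\mu|+1$ vectors $e_\nu$ are independent and $\dim U_s\leq|s|+1$, so $|s|\geq|\mu|$. We prove the second inequality by induction on $\delta$. The zero and limit cases are immediate. Suppose that $\phi^\mu_{\delta+1}(x)$ holds, with witnesses $y$ and $z$. The $s$-component of $x$ is non-zero, hence so is that of $y$ or of $z$, say of $y$. Then the expansion \eqref{eq:born} of $y$ involves $\iota_t(e_{\mu0})$ for some $t\succeq s$. Since $U_t\supseteq U_s$, the inductive hypothesis applies to $y$ and $t$. It gives
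\[
\delta\leq c(t{\restriction}(|\mu|+1))<c(t{\restriction}|\mu|)=c(s{\restriction}|\mu|),
\]
which proves the claim. Taking $\mu=\emptyset$, $s=\emptyset$ and $x=b$ completes the proof.
\end{proof}

The next lemma upgrades agreement on pp formulas to agreement on all formulas, with no loss of rank. It is in the spirit of pp elimination for modules; see \cite{She} for infinitary versions.

\begin{lemma}\label{lem:pp}
Let $M$ be a countable torsion-free abelian group, and let $a_0,a_1\in M$ satisfy the same pp formulas of quantifier rank at most $\gamma<\omega_1$. Then $M$ is a direct summand of a countable torsion-free abelian group $H$ with $(H,a_0)\equiv_\gamma(H,a_1)$.
\end{lemma}

\begin{proof}
Let $M^*$ be the group of countably supported functions $\omega_1\to M$, and identify $M$ with the functions supported at $0$. A pp formula holds in $M^*$ if and only if it holds at every coordinate. We show that Player II wins the game with clock $\gamma$ on $(M^*,a_0)$ and $(M^*,a_1)$, by ensuring that at clock $\delta$ the two tuples satisfy the same pp formulas of rank at most $\delta$.

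Suppose that $\bar x$ and $\bar y$ do so, and that Player I lowers the clock to $\delta'$ and adds $c$ to $\bar x$. Consider the conjunction of all pp formulas of rank at most $\delta'$ true of $(\bar x,c)$. Since $M$ is countable, it is equivalent in $M$, and hence in $M^*$, to a countable subconjunction $\Phi$. There is $d_0$ with $\Phi(\bar y,d_0)$. Let $d_1\in M^*$ have support disjoint from those of $\bar y$ and $d_0$, and range $\{m\in M:\Phi(\bar0,m)\}$. Player II answers $d=d_0+d_1$. Clearly $\Phi(\bar y,d)$ holds.

Conversely, let $\psi$ be pp of rank at most $\delta'$ with $\psi(\bar y,d)$. Looking at the support of $d_1$, we see that $\Phi(\bar0,m)$ implies $\psi(\bar0,m)$ for $m\in M$, and hence for $m\in M^*$. The formula $\exists w\,(\Phi\wedge\psi)$ holds of $\bar y$, so there is $c'$ with $(\Phi\wedge\psi)(\bar x,c')$. Then $\Phi(\bar0,c-c')$ holds, so $\psi(\bar0,c-c')$ holds, and therefore so does $\psi(\bar x,c)$.

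Finally, let $H\supseteq M$ be a countable subgroup of $M^*$ closed under this strategy. Evaluation at $0$ retracts $H$ onto $M$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $1\leq\alpha<\omega_1$ and $\gamma<\omega\cdot\alpha$. There are simple, unital, monotracial, infinite-dimensional AF-algebras $A_0$ and $A_1$ with
\[
K_0(A_0)\equiv_\gamma K_0(A_1),\qquad KT_u(A_0)\equiv_\gamma KT_u(A_1),\qquad A_0\not\equiv_{1+\alpha}A_1.
\]
There are also unital UCT Kirchberg algebras satisfying the last two conditions.
\end{theorem}

\begin{proof}
Take $N$ and $b$ from Lemma \ref{lem:unravel}. In $M=D\oplus N$, the elements $a_0=(e_\emptyset,0)$ and $a_1=(e_\emptyset,b)$ satisfy the same pp formulas of rank at most $\gamma$. Let $H$ be given by Lemma \ref{lem:pp}. Since $M$ is a summand of $H$, the formula $\phi=\phi^\emptyset_{\gamma+1}$ holds of $a_0$ and fails of $a_1$ in $H$.

Let $G=\Q\oplus H$, with positive cone $\{0\}\cup\{(q,h):q>0\}$, and let $u_i=(1,a_i)$. Then $(G,u_i)$ is a simple non-cyclic dimension group whose only state is the first coordinate. Let $A_i$ be the corresponding unital AF-algebra \cite{EHS}. We have $K_1(A_i)=0$, $\Aff T(A_i)=\R$ and $\rho(q,h)=q$. In the game with clock $\gamma$ on either invariant, Player II copies rational coordinates and real numbers, and follows her strategy on the $H$-coordinates. This preserves all atomic formulas, so both invariants are $\equiv_\gamma$-equivalent.

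Every rational number satisfies $\phi$ in $\Q$. So in $G$ the formula $\phi$ holds of $u_0$ and fails of $u_1$. As $\gamma+1<\omega\cdot\alpha$, it is equivalent to a formula of block rank at most $\alpha$ when divisibility is counted as atomic. Theorem \ref{thm:back} gives $A_0\not\equiv_{1+\alpha}A_1$.

For Kirchberg algebras, use \ref{C1} to realize the invariants $(H,a_i,0,0,0)$, and argue in the same way.
\end{proof}

\subsection{First Order Logic}
The first order theory of a dimension group cannot tell a large integer from an infinite one. We show that the first order theory of an AF-algebra can. The tool is the uniform irreducibility provided by property (T), which is well known in operator algebras (see for instance \cite{Was}).

\begin{theorem}\label{thm:FO}
There are unital AF-algebras $A$ and $B$ such that $K_0(A)$ and $K_0(B)$ are elementarily equivalent, while $A$ and $B$ are not.
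\end{theorem}

\begin{proof}
By Dirichlet's theorem there are increasing primes $p_n\equiv-1\pmod{n!}$. Put $d_n=p_n^2+p_n$, and let $A$ be the unitization of $\bigoplus_nM_{d_n}(\mathbb C)$. Let $Z$ be the lexicographically ordered group $\Q\times\Z$ with order unit $(1,0)$. Let $A_Z$ be the unital AF-algebra with dimension group $Z$, and let $B=A\oplus A_Z$.

We first compare the groups. Replace the operations by their graphs, and write $\sim_k$ for agreement on first order sentences of quantifier rank at most $k$. This relation is preserved by finite direct products. The group $Z$ is a model of Presburger arithmetic, and its order unit is infinite and divisible by all positive integers. By quantifier elimination, $(\Z,d_n)\sim_kZ$ for all large $n$. By the Feferman-Vaught theorem \cite{FV}, $Z^m\sim_kZ^{m+1}$ for some $m$. Splitting $m$ factors $(\Z,d_n)$ with $n$ large off $K_0(A)$, and calling the remaining factor $G'$, we get
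\[
K_0(A)\sim_kZ^m\times G'\sim_kZ^{m+1}\times G'\sim_kZ\times K_0(A)\cong K_0(B).
\]
As $k$ is arbitrary, the two groups are elementarily equivalent.

Let $S$ be a finite generating set of $\mathrm{SL}_3(\Z)$, with Kazhdan constant $\kappa>0$ \cite{BHV}. The action on the projective plane over $\mathbb F_{p_n}$ is doubly transitive, so it yields an irreducible unitary representation $\sigma_n$ of dimension $d_n$. Let $r\in M_{d_n}(\mathbb C)$ be a projection of rank $m$, with $0<m\leq d_n/2$. The matrix $r-\frac m{d_n}1$ is orthogonal to the scalars and has Hilbert-Schmidt norm at least $\sqrt{m/2}$. Also $\|[\sigma_n(s),r]\|_2\leq\sqrt{2m}\,\|[\sigma_n(s),r]\|$. Applying property (T) to the conjugation representation gives
\[
\max_{s\in S}\|[\sigma_n(s),r]\|\geq\kappa/2.
\]
Passing to $1-r$, the same holds for every projection $r\neq0,1$. Thus $A$ has the following property.
\begin{itemize}
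\item[$(*)$] Below every non-zero central projection there is a non-zero central projection $q$, with contractions $(x_s)_{s\in S}$ in its corner, such that $\max_s\|[x_s,r]\|\geq\kappa/2$ for all projections $r\leq q$ other than $0$ and $q$.
\end{itemize}
Projections in an ultrapower lift to families of projections, and subprojections lift to subprojections. A non-central projection has a commutator of norm $1$ with some contraction, so central projections lift to central projections. Hence every ultrapower of $A$ satisfies $(*)$.

The algebra $A_Z$ has no non-trivial central projections, because $Z$ is totally ordered. Moreover, every finite-dimensional unital subalgebra $C\subseteq A_Z$ commutes with a non-trivial projection. This is clear if $C$ has non-trivial center. Otherwise its relative commutant is isomorphic to an infinite-dimensional corner of $A_Z$, which is AF. So in any ultrapower of $B$, the unit of $A_Z$ is a minimal central projection, and every finite tuple in its corner commutes to within $\kappa/4$ with a non-trivial projection of that corner. Thus no ultrapower of $B$ satisfies $(*)$. By the Keisler-Shelah theorem for metric structures, $A$ and $B$ are not elementarily equivalent.
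\end{proof}

\end{document}
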